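\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\cJ}{\mathcal J}
\newcommand{\ocJ}{\overline{\mathcal J}}
\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\adj}{adj}

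\begin{document}

\title[The cubic fourfold as a tangent cone]{The cubic fourfold as a tangent cone:\\ a short proof of the Laza--Sacc\`a--Voisin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laza, Sacc\`a and Voisin proved that the intermediate Jacobians of the smooth hyperplane sections of a general cubic fourfold fill up an open subset of a Lagrangian fibered projective hyper-K\"ahler manifold of OG10 type. We give a short proof which runs in the opposite direction. We deform O'Grady's tenfold together with a Lagrangian fibration, a section and a theta divisor. The theta divisor has degree $-3$ on the section, and this forces the leading term of its equation along the section to be a cubic form in six variables. We show that the fibration is the intermediate Jacobian fibration of this cubic, and that the general cubic occurs. Neither degenerate intermediate Jacobians nor the minimal model program are needed.
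\end{abstract}

\maketitle

\section*{Introduction}
Among the known deformation types of compact hyper-K\"ahler (HK) manifolds, O'Grady's ten-dimensional type OG10 \cite{OG} was first found by resolving a singular moduli space of sheaves on a $K3$ surface. It has a second source in the geometry of cubics. Given a cubic fourfold $X\subset\bP^5$, write $B$ for the dual projective space, $U\subset B$ for the set of smooth hyperplane sections, and $\cJ_U\to U$ for the family of their intermediate Jacobians. Donagi and Markman \cite{DM} found a symplectic form on $\cJ_U$ for which the fibers are Lagrangian. Confirming a conjecture of Kuznetsov and Markushevich, Laza, Sacc\`a and Voisin \cite{LSV} obtained the following result, of which this paper gives a new proof.

\begin{mainthm}[Laza--Sacc\`a--Voisin]
For every $X$ in a dense Zariski open set of cubic fourfolds, there are a smooth projective HK manifold $\ocJ$, deformation equivalent to OG10, and a Lagrangian fibration $f:\ocJ\to B$, such that $f^{-1}(U)$ is isomorphic to $\cJ_U$ over $U$.
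\end{mainthm}

The existing proofs start from $X$, and their difficulty lies in filling in the fibers over $B\setminus U$ so that the total space is smooth. In \cite{LSV} this is done with compactified Prym varieties, after a study of all the singular hyperplane sections of $X$. The deformation type is then found by specializing to Pfaffian cubics. Koll\'ar, Laza, Sacc\`a and Voisin \cite{KLSV} shortened this last step by degenerating to the chordal cubic. The shortest complete proof that we know is Sacc\`a's \cite[\S4]{Sac2}, which builds on \cite{Sac1}. It uses the symplectic partial compactification over the one-nodal sections, and the extension of the $2$-form to smooth compactifications from \cite[\S1]{LSV}. The minimal model program then yields a $\bQ$-factorial terminal model, whose smoothness comes from Namikawa's deformation theory and a comparison with a known HK manifold. For modular approaches, through Bridgeland stability or through sheaves on the variety of lines, see \cite{LPZ} and \cite{Bot}.

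We start instead from a manifold which is already smooth, projective, Lagrangian fibered and of OG10 type, and we find the cubic. Suppose that a Lagrangian fibration over $B=\bP(W^*)$, $\dim W=6$, has a section and a relative theta divisor $\Theta$ of degree $-3$ on the section. The conormal bundle of the section is $T_B$, so the term of order $m$ in the equation of $\Theta$ along it is a section of $(\Sym^mT_B)(-3)$. Now
\[
H^0\big(B,(\Sym^mT_B)(-3)\big)=0\quad\text{for } m<3,\qquad H^0\big(B,(\Sym^3T_B)(-3)\big)=\Sym^3W^*.
\]
Thus, provided the term of order three is nonzero, the theta divisors of the general fibers have triple points, and their tangent cones are the hyperplane sections of a single cubic fourfold in $\bP(W)$. This observation is the new ingredient. The rest of the proof has three steps.

\subsection*{A family with twenty parameters} A fibration as above is given by O'Grady's resolution of a moduli space of sheaves supported on the curves of genus five in a $K3$ surface of degree two. General results of Matsushita \cite{Mat2} and Voisin \cite{Voi} deform it in a $20$-dimensional family (Section \ref{secfamily}).

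\subsection*{Recognizing the fibers} By a theorem of Casalaina-Martin \cite{CM}, extending his work with Friedman \cite{CMF}, an indecomposable principally polarized abelian fivefold whose theta divisor has a triple point is the intermediate Jacobian of a cubic threefold or a hyperelliptic Jacobian. In the first case our fibration compactifies $\cJ_U$. In the second case the term of order five in the equation of $\Theta$ produces a plane sextic, which determines the fibration birationally (Section \ref{secfibers}). Both identifications rest on an elementary rigidity lemma from Section \ref{secsection}.

\subsection*{Counting parameters} Plane sextics have only $19$ moduli, so the first case does occur. Cubic fourfolds have $20$ moduli, so the general one is obtained (Section \ref{seccount}).

\subsection*{Relationship with earlier work} The link between the chordal cubic fourfold and our moduli space of sheaves is an idea of O'Grady and Rapagnetta, reported in \cite{LSV} and used in \cite{KLSV}; it rests on Collino's degeneration of intermediate Jacobians to hyperelliptic ones \cite{Col}. Granting the Main Theorem, Sacc\`a \cite{Sac1} studied the theta divisor and the zero section along this degeneration. We travel the same road backwards, and use no result of these papers. Recovering a cubic \emph{threefold} as a tangent cone is due to Mumford \cite{Mum} and Beauville \cite{Bea1}. The reconstruction of a $K3$ surface from a Lagrangian fibration by Jacobians goes back to Markushevich \cite{Mar} and Sawon \cite{Saw}; see also the announcement \cite{EM}, which starts from the projective dual of the discriminant.

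Our argument proves the Main Theorem as stated in \cite{LSV}. It does not give the description of the singular fibers obtained there, nor the extension to all smooth cubics of \cite{Sac1,Sac2}.

\subsection*{Notation and Conventions} We work over $\bC$, and $\bP(\cdot)$ denotes the space of lines. We fix a vector space $W$ of dimension $6$ and put $B=\bP(W^*)$. The letter $b$ stands both for a point of $B$ and for a linear form representing it, and $H_b\subset W$ is its kernel. Then $T^*_bB=H_b\otimes\bC b$, which we identify with $H_b$. For a cubic $X\subset\bP(W)$, possibly singular, we put $Y_b=X\cap\bP(H_b)$, and $U$ is the set of $b$ for which $Y_b$ is a smooth cubic threefold. ``General'' means ``in a dense Zariski open set''.

A Lagrangian fibration is a surjective morphism $f:M\to B$ with connected Lagrangian fibers, where $(M,\sigma)$ is a projective HK tenfold. It is equidimensional \cite{Mat1}, hence flat. We write $q$ for the Beauville--Bogomolov form. Over a smooth variety, abelian schemes are equivalent to polarizable integral variations of Hodge structure of type $(-1,0),(0,-1)$ \cite[4.4.3]{Del}. In particular $\cJ_U$ is an abelian scheme, and holomorphic homomorphisms of abelian schemes are algebraic.

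When discussing plane curves we take $W$ to be the space of symmetric $3\times3$ matrices, identified with $W^*$ by the trace pairing, and we write $e^2=e\,{}^te$ for $e\in\bC^3$. The points $e^2$ form the Veronese surface, whose secant variety is the \emph{chordal cubic} $\{\det=0\}$. A point $b\in B$ defines the conic $Q_b=\{{}^te\,b\,e=0\}\subset\bP^2$.

\section{Lagrangian fibrations with a section}\label{secsection}
A Lagrangian fibration with a section is uniformized by the cotangent bundle of its base. We recall this fact and use it twice: to compare two fibrations, and to expand the equation of a divisor along the section.

\subsection{Period lattices}
\begin{definition}
A \emph{period lattice} on a dense Zariski open set $V\subset B$ is a local system $\Lambda$ of rank $10$ of \emph{closed} holomorphic $1$-forms on $V$, whose values at each point $b$ form a lattice $\Lambda_b$ in $T_b^*B$.
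\end{definition}
The quotient $T^*V/\Lambda$ is a family of complex tori, and the canonical symplectic form of $T^*V$ descends to it. The next two examples are well known (cf. \cite{DM}).

\begin{example}\label{excubic}
Let $X=\{F=0\}$ be a cubic with $U\neq\emptyset$. Put $\omega=\Omega/F^2$, where $\Omega$ generates $H^0(K_{\bP(W)}(6))$. A tangent vector to $U$ at $b$ is represented by a form $\ell\in W^*$. By Griffiths \cite{Gri}, taking the residue of $(\ell/b)\,\omega$ along $\bP(H_b)$ and then along $Y_b$ gives an isomorphism $T_bB\cong H^{2,1}(Y_b)$. So $J(Y_b)=H^{2,1}(Y_b)^*/H_3(Y_b,\bZ)$ is the quotient of $T_b^*B$ by the lattice formed, up to a universal constant, by the covectors
\begin{equation}\label{eqperiod}
\ell\longmapsto\int_\tau\frac{\ell}{b}\,\omega ,
\end{equation}
where $\tau$ is the iterated tube over a $3$-cycle of $Y_b$. The cycle $\tau$ can be kept fixed when $b$ moves slightly. The derivative of \eqref{eqperiod} in the direction $\ell'$ is therefore $-\int_\tau(\ell\ell'/b^2)\,\omega$, which is symmetric in $\ell$ and $\ell'$. Hence \eqref{eqperiod} is a closed $1$-form, and $\cJ_U$ is the quotient of $T^*U$ by a period lattice. The resulting symplectic form is that of Donagi and Markman.
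\end{example}

\begin{example}\label{exsextic}
Let $G$ be a reduced ternary sextic form, and let $U_G\subset B$ be the set of smooth conics which meet $\{G=0\}$ in $12$ distinct points. For $b\in U_G$, the preimage $C_b$ of $Q_b$ in the double plane $y^2=G(e)$ is a smooth hyperelliptic curve of genus $5$. It lies in the smooth locus of the double plane, which carries a nowhere vanishing $2$-form $\omega$. The residue of $(\ell/b)\,\omega$ gives an isomorphism $T_bB\cong H^0(K_{C_b})$, under which the canonical map $C_b\to\bP(H_b)$ is $(e,y)\mapsto e^2$. The periods again have the form \eqref{eqperiod}. Hence the relative Jacobian $\cJ(G)\to U_G$ of the curves $C_b$ is the quotient of $T^*U_G$ by a period lattice.
\end{example}

\subsection{The exponential map}
For the rest of this section, $f:M\to B$ is a Lagrangian fibration with a section $s:B\to M$, and $V\subset B$ is a dense Zariski open set over which $f$ is smooth. The first lemma is the classical construction of action-angle coordinates (cf. \cite{Dui}).

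\begin{lemma}\label{leexp}
There is a local biholomorphism $\exp:T^*B\to M$ over $B$ which takes the zero section to $s$ and pulls $\sigma$ back to the canonical form. It induces an isomorphism $T^*V/\Lambda_f\cong f^{-1}(V)$, where $\Lambda_f$ is a period lattice.
\end{lemma}
\begin{proof}
For a local $1$-form $\gamma$ on $B$, let $\xi_\gamma$ be the vector field defined by $\xi_\gamma\lrcorner\,\sigma=f^*\gamma$. As the fibers are Lagrangian, these fields are vertical and commute. They are complete because $f$ is proper. The time one flow $\varphi_\gamma$ acts on $f^{-1}(b)$ in a way that depends only on $\gamma(b)$, and Cartan's formula gives $\varphi_\gamma^*\sigma=\sigma+f^*d\gamma$. Put $\exp(\gamma(b))=\varphi_\gamma(s(b))$.

The map $f$ is a submersion along $s(B)$, hence along all its translates by the $\varphi_\gamma$. At such points the $\xi_\gamma$ span the tangent space to the fiber, so $\exp$ is a local biholomorphism. Since $s^*\sigma=0$, the form $\exp^*\sigma$ restricts to $d\gamma$ on the graph of every $\gamma$, and this characterizes the canonical form. For $b\in V$, the group $T^*_bB$ acts on the compact connected fiber with open orbits, so it acts transitively and the stabilizer is a lattice. These lattices form the local system $\Lambda_f=\exp^{-1}(s(V))$. A local section $\gamma$ of $\Lambda_f$ has $\varphi_\gamma=\mathrm{id}$, whence $d\gamma=0$.
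\end{proof}

The second lemma turns isomorphisms of individual fibers into an isomorphism of families. Note that $f$ is not assumed to be smooth over $V'$.

\begin{lemma}\label{lerigid}
Let $V'\supset V$ be Zariski open in $B$, and let $\Lambda$ be a period lattice on $V'$ such that $J=T^*V'/\Lambda$ is an abelian scheme. Assume that for every $b\in V$ the lattice $\Lambda_{f,b}$ is a scalar multiple of $\Lambda_b$. Then $J$ and $f^{-1}(V')$ are isomorphic as varieties over $V'$, and $\sigma$ corresponds to a multiple of the canonical form.
\end{lemma}
\begin{proof}
Over a ball in $V$, fix a basis $(\gamma_1,\dots,\gamma_{10})$ of $\Lambda$. For each of the countably many bases $(\delta_1,\dots,\delta_{10})$ of $\Lambda_f$, the points at which the two tuples are proportional form an analytic subset. These subsets cover the ball, so one of them is the whole ball. Thus $\delta_i=\lambda\gamma_i$ for all $i$, with $\lambda$ a holomorphic unit. Since $\delta_i$ and $\gamma_i$ are closed, $d\lambda\wedge\gamma_i=0$ for all $i$. The $\gamma_i$ span the cotangent spaces, which have dimension greater than one, so $\lambda$ is constant. By analytic continuation $\Lambda_f=\lambda\Lambda$ on all of $V$.

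The map $x\mapsto\exp(\lambda x)$ is invariant under $\Lambda$ over $V$, hence over $V'$ by continuity. It induces a local biholomorphism $J\to f^{-1}(V')$, which is proper because $J$ is proper over $V'$. This is a covering of a connected manifold and is bijective over $V$, so it is biholomorphic. In particular $f^{-1}(V')$ is an abelian scheme with zero section $s$, and the isomorphism is algebraic.
\end{proof}

\subsection{The cubic attached to a divisor}
\begin{prop}\label{proptaylor}
Let $\Theta\subset M$ be an effective divisor with $s^*\cO_M(\Theta)\cong\cO_B(-3)$. There are polynomials $\vartheta_m(x,b)$ on $W\times W^*$ of bidegree $(m,m-3)$, for $m\geq3$, with the following property. For every $b$, a local equation of $\Theta$ at $s(b)$, pulled back by $\exp:H_b\to M$, is the product of an invertible formal power series and of
\begin{equation}\label{eqtaylor}
F(x)+\vartheta_4(x,b)+\vartheta_5(x,b)+\cdots,\qquad x\in H_b.
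\end{equation}
Here $F=\vartheta_3$ is a cubic form on $W$ which does not depend on $b$. If $(M,\sigma,f,s,\Theta)$ varies holomorphically over a polydisc, the $\vartheta_m$ can be chosen to vary holomorphically.
\end{prop}
\begin{proof}
The incidence variety $I=\{b(x)=0\}\subset\bP(W)\times B$ is $\bP(T^*B)$, with tautological subbundle $\cO_I(-1,-1)$. So for $m\ge0$ we have
\[
H^i\big(B,(\Sym^mT_B)(k)\big)=H^i\big(I,\cO_I(m,m+k)\big).
\]
Every line bundle on $\bP^5\times\bP^5$ has $H^1=H^2=0$. Hence these groups vanish for $i=1$, and for $i=0$ they consist of restrictions of polynomials of bidegree $(m,m+k)$.

Let $p:T^*B\to B$ be the projection. The line bundles $\exp^*\cO_M(\Theta)$ and $p^*\cO_B(-3)$ are isomorphic along the zero section. The obstruction to extending an isomorphism from order $m-1$ to order $m$ lies in $H^1(B,\Sym^mT_B)=0$, so they are isomorphic on the formal neighborhood of the zero section. The equation of $\Theta$ thereby becomes a formal section of $p^*\cO_B(-3)$. Its part of degree $m$ along the fibers of $p$ is a section of $(\Sym^mT_B)(-3)$. It is therefore given by a polynomial of bidegree $(m,m-3)$, and it vanishes if $m<3$. The vanishing of $H^1$ and $H^2$ persists on the product with a polydisc, which gives the last assertion.
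\end{proof}

\section{A family of deformations of O'Grady's tenfold}\label{secfamily}
This section produces the fibrations to which Proposition \ref{proptaylor} will be applied.

\begin{prop}\label{propfamily}
There is a holomorphic family $(M_t,f_t,s_t,\Theta_t)$ over a polydisc $T$ of dimension $20$, in which $M_t$ is a projective HK manifold of OG10 type, $f_t:M_t\to B$ is a Lagrangian fibration, $s_t$ is a section and $\Theta_t$ is an effective divisor, such that the following hold for every $t\in T$.
\begin{itemize}
\item[(i)] $s_t^*\cO(\Theta_t)\cong\cO_B(-3)$.
\item[(ii)] The cubic form $F_t$ of Proposition \ref{proptaylor} is nonzero, and $X_t=\{F_t=0\}$ is not a cone.
\item[(iii)] On the general fiber of $f_t$, the divisor $\Theta_t$ cuts out a theta divisor of an indecomposable principal polarization.
\item[(iv)] There are only countably many pairs $(t',\phi)$ with $t'\in T$ and $\phi:M_t\dashrightarrow M_{t'}$ birational.
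\end{itemize}
\end{prop}

\subsection{The central fiber}
Let $S$ be a $K3$ surface with $\Pic S=\bZ L$ and $L^2=2$. Take $W^*=H^0(S,2L)=\Sym^2H^0(S,L)$, so that $B=|2L|$. Let $N$ be the moduli space of semistable sheaves on $S$ with Mukai vector $v=(0,2L,0)$, that is, of pure one-dimensional semistable sheaves with $c_1=2L$ and $\chi=0$. We use the following standard facts \cite{OG,LS,Rap}, in the form given in \cite[Theorems 1.6 and 1.7]{PR}. The variety $N$ is normal and projective, and its smooth locus is the stable locus. The blow-up $\pi:M_0\to N$ of its reduced singular locus is a HK manifold of OG10 type, with $b_2=24$. The map $\pi^*$ is injective on $H^2(N,\bZ)$, and its image is Hodge isometric to the rank $23$ sublattice $v^\perp$ of the Mukai lattice of $S$.

The support map $N\to B$ induces a Lagrangian fibration $f_0:M_0\to B$, whose fiber over a smooth curve $C$ is $\Pic^4(C)$. The symplectic form pairs the tangent space $H^1(\cO_C)$ of this fiber with $T_{[C]}B=H^0(K_C)$ by Serre duality \cite{Muk}. Let $h$ be the pull-back of $\cO_B(1)$.

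Since $\chi=0$, the line bundle $(\det R\Gamma)^{-1}$ descends from the Quot scheme to a line bundle $\theta$ on $N$ \cite[Theorem 8.1.5]{HL}. Its canonical section, which vanishes at the sheaves with $h^0\neq0$, is invariant and descends as well. We keep the names $h,\theta$ on $M_0$, and call $\Theta_0\subset M_0$ the divisor of this section. On $\Pic^4(C)$ it cuts out Riemann's theta divisor $W_4(C)$.

\begin{lemma}\label{lesection}
The map $C\mapsto\cO_C(L)$ defines a section $s_0$ of $f_0$ which avoids the exceptional divisor $D$ of $\pi$. One has $s_0^*\theta\cong\cO_B(-3)$, and the associated cubic $X_0$ is the chordal cubic.
\end{lemma}
\begin{proof}
For every $C\in|2L|$ we have $\chi(\cO_C(L))=\chi(L)-\chi(-L)=0$. A proper pure one-dimensional quotient of $\cO_C(L)$ has the form $\cO_{C'}(L)$ for a subcurve $C'$, which must lie in $|L|$. It has $\chi=\chi(L)-\chi(\cO_S)=1>0$. So $\cO_C(L)$ is stable, which proves the first assertion.

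If $\mathcal C\subset S\times B$ is the universal curve, the sequence
\[
0\to\cO_S(-L)\boxtimes\cO_B(-1)\to\cO_S(L)\boxtimes\cO_B\to\cO_{\mathcal C}(L)\to0
\]
shows that the direct images of $\cO_{\mathcal C}(L)$ on $B$ are $R^0=\cO_B^{\oplus3}$ and $R^1=\cO_B(-1)^{\oplus3}$. Hence $s_0^*\theta=\det R^1\otimes(\det R^0)^{-1}=\cO_B(-3)$.

If $b$ corresponds to a smooth curve $C$, then $\cO_C(L)$ is a theta characteristic, with space of sections $H^0(S,L)\cong\bC^3$. By the Riemann--Kempf theorem \cite{Kem}, the tangent cone to $W_4(C)$ at this point is defined by the determinant of the multiplication map $H^0(S,L)\otimes H^0(S,L)\to H^0(K_C)=W^*/\bC b$. So $F_0$ is a nonzero multiple of $\det$ on the general hyperplane $H_b$, and therefore on $W$.
\end{proof}

The next lemma is what allows $\Theta_0$ and $s_0$ to deform.

\begin{lemma}\label{leunobstructed}
\begin{itemize}
\item[(i)] For $k\gg0$, the class $\theta+kh$ is nef and big on $M_0$.
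\item[(ii)] $H^1(M_0,\theta)=0$.
\item[(iii)] If $\alpha\in H^2(M_0,\bC)$ is $q$-orthogonal to $h$ and $\theta$, then $s_0^*\alpha=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The classes $h$ and $\theta$ are independent, since $h\neq0$ is trivial on a smooth fiber while $\theta$ is ample on it. The Hodge classes in $v^\perp$ have rank $2$. Hence
\[
H^2(N,\bQ)=\langle h,\theta\rangle\oplus H^2(S,\bQ)_{\rm tr}
\]
is an orthogonal decomposition, where the transcendental part $H^2(S,\bQ)_{\rm tr}$ is an irreducible Hodge structure of dimension $21$. An ample class on $N$ is thus a combination of $h$ and $\theta$, and restriction to a fiber shows that the coefficient of $\theta$ is positive. As $h$ is nef, $\theta+kh$ is ample on $N$ for $k\gg0$, and (i) follows.

(ii) By (i) and Kawamata--Viehweg vanishing, $H^i(M_0,\theta+kh)=0$ for $i>0$ and $k\gg0$. The Leray spectral sequence and Serre's theorems give $R^if_{0*}\theta=0$ for $i>0$. Since $f_0$ is flat, $f_{0*}\theta$ is then locally free. Its rank is one, so $H^1(M_0,\theta)=H^1(\bP^5,f_{0*}\theta)=0$.

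(iii) The divisor $D$ is contracted by $\pi$, so $D\cdot(\theta+kh)^9=0$. By the Fujiki relation and (i), $q(D,\theta+kh)=0$ for all $k\gg0$. Thus $D$ is orthogonal to $h$ and $\theta$. Its class does not come from $N$, because $-D$ is $\pi$-ample. Comparing dimensions, we get
\[
\langle h,\theta\rangle^\perp=H^2(S,\bQ)_{\rm tr}\oplus\bQ D\subset H^2(M_0,\bQ).
\]
The morphism of Hodge structures $s_0^*:H^2(M_0,\bQ)\to H^2(\bP^5,\bQ)$ kills the first summand by irreducibility, and the second by Lemma \ref{lesection}.
\end{proof}

\subsection{The deformation}
\begin{proof}[Proof of Proposition \ref{propfamily}]
Let $T\subset\Def(M_0)$ be the locus where $h$ and $\theta$ remain of type $(1,1)$. By the local Torelli theorem it is smooth of dimension $22-2=20$, the period map is injective on it, and both line bundles extend to the family over $T$ \cite{Bea2,Huy}. We take $T$ to be a polydisc, which we shrink around $0$ as needed, and choose symplectic forms $\sigma_t$ depending holomorphically on $t$. Each $M_t$ has a line bundle with $q>0$ by Lemma \ref{leunobstructed}(i), so it is projective by Huybrechts' criterion \cite{Huy}.

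Matsushita's theorem \cite[Theorem 1.2 and Corollary 1.3]{Mat2} says that, on the locus where $h$ remains of type $(1,1)$, the spaces $H^0(M_t,h)$ form a vector bundle and define Lagrangian fibrations deforming $f_0$. Trivializing this bundle, we get the maps $f_t:M_t\to B$.

Voisin's theorem \cite[0.1]{Voi} says that a Lagrangian submanifold $\Sigma\subset M_0$ deforms along the locus where the class of $\sigma_t$ restricts to zero in $H^2(\Sigma,\bC)$. For $\Sigma=s_0(B)$ this locus contains $T$, by Lemma \ref{leunobstructed}(iii). The deformation $\Sigma_t$ is unique, and so varies holomorphically, because the normal bundle $\Omega_B$ has no sections. The map $f_t:\Sigma_t\to B$ is an isomorphism for $t=0$, hence for small $t$, and we let $s_t$ be its inverse.

By Lemma \ref{leunobstructed}(ii) and base change, the section of $\theta$ defining $\Theta_0$ extends to the family. This gives the divisors $\Theta_t$.

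Property (i) follows from Lemma \ref{lesection}, the degree being constant. Property (ii) means that the six partial derivatives of $F_t$ are linearly independent. This is an open condition, and it holds for the chordal cubic. Property (iii) holds for the fiber of $f_0$ over a smooth curve. It is open in $(t,b)$, and Zariski open in $b$ for fixed $t$, since the decomposable locus is closed in $\mathcal A_5$.

For (iv), identify all the lattices $H^2(M_t,\bZ)$ by parallel transport. A birational map $\phi:M_t\dashrightarrow M_{t'}$ induces a Hodge isometry, which lies in the countable group of isometries of this lattice. This isometry determines the period of $t'$, hence $t'$. It determines $\phi$ up to a birational self-map of $M_t$ acting trivially on $H^2$, and such maps form a finite group \cite[Proposition 9.1]{Huy}.
\end{proof}

\section{Identification of the fibers}\label{secfibers}
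Fix $t\in T$. By Propositions \ref{proptaylor} and \ref{propfamily}, there is a dense Zariski open set $V\subset B$ over which $f_t$ is smooth and has the following property. For $b\in V$, the fiber $A_b=H_b/\Lambda_{f_t,b}$ is an indecomposable principally polarized abelian variety, and its theta divisor $\Theta_t\cap A_b$ has a triple point at the origin with projectivized tangent cone $Y_b=X_t\cap\bP(H_b)$. Such abelian varieties are classified.

\begin{theorem}[Casalaina-Martin, Friedman; Mumford, Beauville]\label{theotriple}
Let $(A,\Xi)$ be an indecomposable principally polarized abelian fivefold such that $\Xi$ has multiplicity $3$ at the origin, and let $Y\subset\bP(T_0A)$ be the projectivized tangent cone. Then one of the following holds.
\begin{itemize}
\item[(a)] $Y$ is smooth, and there is an isomorphism $J(Y)\cong A$ whose differential induces the identity of $\bP(T_0A)$. Here $\bP(T_0J(Y))$ is identified with the ambient space of $Y$ by residues.
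\item[(b)] $A$ is the Jacobian of a hyperelliptic curve $C$, and $\Xi=W_4(C)-2g^1_2$. The cubic $Y$ is the secant variety of the canonical image $\Gamma$ of $C$, which is a rational normal quartic, and $\Sing Y=\Gamma$.
\end{itemize}
\end{theorem}

Let us indicate where each part is found. That $A$ is a hyperelliptic Jacobian or the intermediate Jacobian of a smooth cubic threefold $Y'$ is proved in \cite[\S2.2]{CM}, following \cite{CMF}. The theta divisor of $J(Y')$ has a unique singular point, and its projectivized tangent cone there is $Y'$ itself, under the identification of the tangent bundle theorem \cite{Mum,Bea1,CG}. The differential of $J(Y')\cong A$ thus carries $Y'$ to $Y$, and using it to identify the two cubics gives (a). In the hyperelliptic case, $2g^1_2$ is the only triple point of $W_4(C)$ by the theorems of Riemann and Clifford. The tangent cone there is the $3\times3$ Hankel determinant \cite{Kem}, which gives (b).

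\subsection{The case of a smooth hyperplane section}
\begin{prop}\label{propsmooth}
If $X_t$ has a smooth hyperplane section, then $f_t^{-1}(U)$ is isomorphic over $U$ to the intermediate Jacobian fibration $\cJ_U$ of $X_t$.
\end{prop}
\begin{proof}
For $b\in U\cap V$ we are in case (a). Both $J(Y_b)$ and $A_b$ are quotients of $T_b^*B$, and they are related by an isomorphism whose differential is a scalar. So their lattices are proportional. Apply Lemma \ref{lerigid} to $U\cap V\subset U$ and the period lattice of Example \ref{excubic}.
\end{proof}

\subsection{The hyperelliptic case}
We call $t$ \emph{hyperelliptic} if $X_t$ has no smooth hyperplane section. Then case (b) holds for all $b\in V$. Below, $d\vartheta_m(x,b)\in W^*$ denotes the differential with respect to $x$, and $be\in\bC^3$ is the product of the matrix $b$ and the vector $e$.

\begin{prop}\label{prophyp}
Let $t$ be hyperelliptic.
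\begin{itemize}
\item[(i)] The form $F_t$ lies in the $\GL(W)$-orbit of $\det$.
\item[(ii)] Suppose that $F_t=\det$. There is a unique ternary sextic form $G_t$ such that
\begin{equation}\label{eqsextic}
b\wedge d\vartheta_5(e^2,b)=G_t(e)\;b\wedge(be)^2\quad\text{in }\textstyle\bigwedge^2W^*,\qquad\text{whenever }{}^te\,b\,e=0 .
\end{equation}
This form is reduced, and $M_t$ is birational over $B$ to $\cJ(G_t)$.
\end{itemize}
\end{prop}

Part (ii) depends on the following lemma, which reads off the branch points from the term of order five. (That the Taylor coefficients of hyperelliptic theta functions encode the branch points is a classical theme, going back to Klein's sigma functions.)

\begin{lemma}\label{lebranch}
Suppose that $F_t=\det$. Let $b\in V$ be such that $Q_b$ is smooth, and write $A_b=JC$ as in (b). Then the canonical map makes $C$ a double cover of $Q_b$, and for $e\in Q_b$ we have
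\[
d\vartheta_5(e^2,b)\equiv c\,(be)^2\pmod{\bC b},
\]
where the scalar $c=c(e,b)$ vanishes if and only if $e$ is a branch point.
\end{lemma}
\begin{proof}
The cubic $Y_b$ is singular along $\{e^2: e\in Q_b\}$, so this curve is $\Gamma$. Parametrize $Q_b$ by a polynomial map $e(u)$ of degree $2$, in such a way that $u=\infty$ is neither a branch point nor the point under consideration. Then $C$ has an equation $y^2=g(u)$, where $g$ has degree $12$ and simple roots. The differential of the Abel--Jacobi map is a nowhere vanishing holomorphic $1$-form on $C$ with values in $T_0A_b=H_b$, pointwise proportional to $e(u)^2$. The same is true of $e(u)^2du/y$. So, after rescaling $y$ and $g$, the two forms are equal.

Fix $u$ with $g(u)\neq0$ and a local branch of $y$. For small $\epsilon$, put
\[
z(\epsilon)=\int_{u-\epsilon}^{u+\epsilon}\frac{e(r)^2}{y(r)}\,dr=\frac{2\epsilon}{y}\Big(e^2+\epsilon^2w+O(\epsilon^4)\Big),
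\qquad w=\frac y6\Big(\frac{e^2}{y}\Big)''.
\]
The image of $z(\epsilon)$ in $JC$ is a difference $p-p'$ of two points of $C$. If $\iota$ is the hyperelliptic involution, the divisor $p-p'+2g^1_2\sim p+\iota p'+g^1_2$ moves in a pencil. So $p-p'$ is a singular point of the theta divisor, and by \eqref{eqtaylor} we have an identity of formal power series in $\epsilon$:
\begin{equation}\label{eqcritical}
\sum_{m\geq3}d\vartheta_m(z(\epsilon),b)\equiv0\pmod{\bC b}.
\end{equation}

We compute the coefficient of $\epsilon^4$. The differential of $\det$ at $x$ is the adjugate matrix $\adj(x)$. It vanishes on matrices of rank one, so its derivative at $e^2$ kills the tangent space $\{e\,{}^ta+a\,{}^te: a\in\bC^3\}$ to their locus. Modulo this space, $w$ equals $\frac13(e')^2$. Moreover $\adj(e^2+\delta\,(e')^2)=\delta\,(e\times e')^2$ for every scalar $\delta$. Hence the term $m=3$ contributes $\frac{4}{3g}(e\times e')^2$. The term $m=4$ is odd in $\epsilon$ and contributes nothing. The term $m=5$ contributes $\frac{16}{g^2}\,d\vartheta_5(e^2,b)$, and the remaining terms are $O(\epsilon^5)$. Thus \eqref{eqcritical} gives
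\[
d\vartheta_5(e^2,b)\equiv-\frac{g(u)}{12}\,(e\times e')^2\pmod{\bC b}.
\]
By continuity this holds at the roots of $g$ too. Finally, the nonzero vectors $e\times e'$ and $be$ are proportional, since both are orthogonal to $e$ and $e'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prophyp}]
(i) For general $b$, Bertini's theorem gives $\Sing Y_b=(\Sing X_t)\cap\bP(H_b)$, and by (b) this is a rational normal quartic. So $\Sing X_t$ contains an irreducible nondegenerate surface $Z$ having these quartics as its general hyperplane sections. A cubic contains every line joining two of its singular points, so the secant variety of $Z$ lies in $X_t$. It contains the general $Y_b$ by (b), so it equals $X_t$, which is reduced because $Y_b$ is. By Severi's theorem \cite{Sev}, an irreducible nondegenerate surface in $\bP^5$ whose secant variety is not all of $\bP^5$ is a cone or a Veronese surface. If $Z$ were a cone, $X_t$ would be one, contrary to Proposition \ref{propfamily}(ii). So $X_t$ is projectively equivalent to the chordal cubic.

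(ii) Let $\mathcal Q=\{{}^te\,b\,e=0\}\subset\bP^2\times B$ be the universal conic, a $\bP^4$-bundle over $\bP^2$. Since $\vartheta_5$ has bidegree $(5,2)$, the expressions
\[
\alpha=b\wedge d\vartheta_5(e^2,b),\qquad\beta=b\wedge(be)^2
\]
are sections of $\bigwedge^2W^*\otimes\cO_{\mathcal Q}(8,3)$ and $\bigwedge^2W^*\otimes\cO_{\mathcal Q}(2,3)$ respectively. Note that they have the same degree in $b$. By Lemma \ref{lebranch} they are linearly dependent on a dense open set, hence everywhere.

If $\beta=0$, then $(be)^2=\mu b$ for some scalar $\mu$. Applying both matrices to $e$ gives $\mu\,be=0$, and it follows that $be=0$. The locus $be=0$ has codimension $2$ in $\mathcal Q$. Therefore the ratio $\alpha/\beta$ extends to a section of $\cO_{\mathcal Q}(6,0)$, that is, to a sextic form $G_t(e)$. This proves \eqref{eqsextic} and the uniqueness of $G_t$.

For $b$ as in Lemma \ref{lebranch}, the zeros of $G_t$ on $Q_b$ are exactly the $12$ branch points of $C$. Hence $G_t$ is reduced, $b$ lies in $U_{G_t}$, and $C$ is isomorphic over $Q_b$ to the curve $C_b$ of Example \ref{exsextic}. The differential of the induced isomorphism $JC_b\cong A_b$ is an automorphism of $H_b$ fixing every point of $\Gamma$, so it is a scalar. Lemma \ref{lerigid} now gives $\cJ(G_t)\cong f_t^{-1}(U_{G_t})$.
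\end{proof}

\section{Counting parameters -- proof of the Main Theorem}\label{seccount}
It remains to see that Proposition \ref{propsmooth} covers the general cubic. We apply Proposition \ref{propfamily}(iv) twice, first to sextics and then to cubics.

\begin{prop}\label{propopen}
The image of the holomorphic map
\[
\Phi:T\times\GL(W)\to\Sym^3W^*,\qquad(t,a)\mapsto F_t\circ a,
\]
contains a nonempty Euclidean open set.
\end{prop}

We first rule out that the whole family is hyperelliptic.

\begin{lemma}\label{lenonhyp}
Some $t\in T$ is not hyperelliptic.
\end{lemma}
\begin{proof}
Assume the contrary. By Proposition \ref{prophyp}(i), $t\mapsto F_t$ is a holomorphic map to the orbit of $\det$. The orbit map is a submersion, so after shrinking $T$ we can write $F_t=\det\circ\,a_t$ with $a_t\in\GL(W)$ holomorphic in $t$. Changing coordinates on $B$ by $a_t$, we may assume that $F_t=\det$ for all $t$. Formula \eqref{eqsextic} shows that $G_t$ depends holomorphically on $t$. The map
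\[
T\times\GL_3\to H^0(\bP^2,\cO(6)),\qquad(t,a)\mapsto G_t\circ a,
\]
goes from dimension $20+9$ to dimension $28$. Its fiber through $(0,\mathrm{id})$ thus has positive dimension, and is uncountable.

A point $(t,a)$ of this fiber gives an isomorphism $\cJ(G_0)\cong\cJ(G_t)$. By Proposition \ref{prophyp}(ii) we obtain a birational map $\phi:M_0\dashrightarrow M_t$ covering the automorphism of $B$ induced by $a$. The pair $(t,\phi)$ determines $a$ up to a scalar, and the equation $G_t\circ a=G_0$ leaves six choices for the scalar. So the fiber is countable by Proposition \ref{propfamily}(iv), a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propopen}]
Choose $t_0$ not hyperelliptic. If $\Phi(t,a)=F_{t_0}$, then $a$ is an isomorphism from $X_{t_0}$ to $X_t$, and both cubics have smooth hyperplane sections. Proposition \ref{propsmooth} gives a birational map $\phi:M_{t_0}\dashrightarrow M_t$ covering the automorphism of $B$ induced by $a$. The pair $(t,\phi)$ determines $a$ up to a cube root of unity. By Proposition \ref{propfamily}(iv), the fiber $\Phi^{-1}(F_{t_0})$ is countable, so $(t_0,\mathrm{id})$ is isolated in it. The source and the target of $\Phi$ are manifolds of the same dimension, namely $20+36=56$. Hence $\Phi$ is finite and open near that point.
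\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Propositions \ref{propsmooth} and \ref{propopen}, the conclusion holds for all the smooth cubics in a nonempty Euclidean open subset of $\Sym^3W^*$, with $\ocJ$ one of the manifolds $M_t$. We pass to a Zariski open set by spreading out.

The intermediate Jacobians form an abelian scheme over the variety of pairs $(F,b)$ for which $Y_b$ is smooth. Let $k\subset\bC$ be a countable algebraically closed field over which this scheme is defined. Our Euclidean open set contains a form $F$ whose coefficients are algebraically independent over $k$, and the corresponding cubic is smooth. The associated variety $\ocJ$, the morphism $f$, the form $\sigma$ and the isomorphism $f^{-1}(U)\cong\cJ_U$ are defined over a finitely generated $k$-algebra $R\subset\bC$ containing the coefficients of $F$.

After localizing $R$, we obtain a smooth projective family over the irreducible complex variety $P=\Spec(R\otimes_k\bC)$, and a dominant morphism $P\to\Sym^3W^*$. Each member of the family has a symplectic form and a Lagrangian fibration over $B$, which restricts over $U$ to the intermediate Jacobian fibration of the corresponding cubic. One member is $\ocJ$ and $P$ is connected, so all members are HK manifolds of OG10 type. The image of $P$ contains a dense Zariski open subset of $\Sym^3W^*$, and the theorem follows.
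\end{proof}

\begin{remark}
Suitably scaled, the symplectic form of $\ocJ$ extends the Donagi--Markman form. For the manifolds $M_t$ this is part of Lemma \ref{lerigid}. By the proof of Lemma \ref{leexp}, the property amounts to saying that the zero section is Lagrangian and that $\sigma$ induces the residue isomorphism $T^*U\cong\operatorname{Lie}\cJ_U$. These conditions are algebraic, so they can be spread out along with the other data.
\end{remark}

\end{document}
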